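\documentclass[12pt,a4paper,oneside]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,left=22mm,right=18mm,top=20mm,bottom=27mm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\br}{{\mathbf r}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title[Sharp Lorentz estimates for polynomial random vectors]
{Sharp Lorentz estimates for polynomial random vectors generated by variables with bounded densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be the joint law of independent random variables with uniformly
bounded densities and $2d$-th moments. For every pair $f=(f_1,f_2)$ of
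polynomial functionals of degree at most $d$ and every Borel set
$A\subset\R^2$, we show that
\[
[[f]]_{\mu,2}^{\frac1{2d-1}}\mu(f\in A)
\le C\bigl(\lambda_2(A)\bigr)^{\frac1{2d-1}},
\]
where $[[f]]_{\mu,2}^2$ is the determinant of the covariance matrix of the top
chaos component of $f$. Kosov proved this estimate with the largest
$2\times2$ minor of the coefficients in place of $[[f]]_{\mu,2}$, a quantity
that can be arbitrarily smaller. The new parameter is optimal: in a fixed
chaos, the weak Lorentz norm of the density of $f$ is comparable to a power of
$\det\Cov_\mu(f)$.

The result follows from an extension of the Rudelson--Vershynin density bound
to polynomial mappings with any number of components, which has the sharp
exponent and needs no moment assumptions. The proof is based on a
dimension-free Crofton-type inequality, obtained by decomposing each marginal
into measures generated by Chebyshev polynomials.
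\end{abstract}

\maketitle

\section{Introduction}

Consider a pair $f=(f_1,f_2)$ of elements of the same Wiener chaos. Nourdin,
Nualart, and Poly \cite{NNP} asked whether the covariance matrix of $f$ decides
if the law of $f$ has a density, and whether its determinant bounds the
expected Malliavin determinant from below. The first question was settled by
Nualart and Tudor \cite{NT17}. Kosov \cite[Theorem~1.1]{Kos26a} then found a
quantitative statement valid for every product measure $\mu$ whose factors have
uniformly bounded densities and moments. For polynomial pairs of degree at most
$d$ and Borel sets $A\subset\R^2$, it reads
\begin{equation}\label{eq-old}
[[f]]_{\mu,\infty}^{\frac1{2d-1}}\mu(f\in A)
\le C\bigl(\lambda_2(A)\bigr)^{\frac1{2d-1}}.
\end{equation}
Here $[[f]]_{\mu,\infty}$ is the largest modulus of a $2\times2$ minor formed
from the top chaos coefficients of $f$. In a fixed chaos, the covariance
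determinant is the sum of the squares of all these minors. When the
coefficients are spread over many variables, as in limit theorems, each minor
is small and \eqref{eq-old} degenerates even if the covariance matrix is the
identity. This suggests the following question.

\smallskip

\noindent
{\bf Question.} Does \eqref{eq-old} remain true when the largest minor is
replaced by the Euclidean norm of the family of all minors?

\smallskip

For the expected Malliavin determinant, such a replacement was achieved in
\cite{Kos26b}, which settles the second question of \cite{NNP}. That paper
bounds an integral from below and does not estimate $\mu(f\in A)$ from above.
The upper estimates with a Euclidean parameter that we know of assume more,
either of the mapping or of the measure. Rudelson and Vershynin \cite{RV15}
treated arbitrary bounded densities, but linear mappings. The Carbery--Wright
inequality \cite{CW01}, its coefficient form due to Glazer and Mikulincer
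\cite{GM22}, and its vector-valued form due to Kosov and Zhukova \cite{KZ}
concern log-concave measures. Finally, \cite[Theorem~1.6]{Kos25} covers a single
polynomial and marginal densities of bounded variation.

We answer the question affirmatively under exactly the assumptions of
\cite{Kos26a}. We also prove a corresponding estimate for any number of
components. To our knowledge, the latter is new even for one polynomial of
arbitrary degree.

\subsection{Main results}

We work in the setting of \cite{Kos26a}. The class $\mathcal M_d(M,R)$ consists
of the probability measures on $\R$ with density at most $M$ and $2d$-th moment
at most $R^{2d}$. Fix $\mu=\bigotimes_{j=1}^\infty\mu_j$ with
$\mu_j\in\mathcal M_d(M,R)$. Denote by $\mathcal P_d(\mu)$ the $L^2(\mu)$-closure
of the polynomials of degree at most $d$ in finitely many coordinates, and put
$\mathcal H_d(\mu)=\mathcal P_d(\mu)\ominus\mathcal P_{d-1}(\mu)$. If $u_{j,m}$ is
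the orthonormal polynomial of degree $m$ for $\mu_j$, with $u_{j,0}=1$, then
every $f=(f_1,f_2)$ with components in $\mathcal P_d(\mu)$ has an orthogonal
expansion
\begin{equation}\label{eq-expansion}
f(x)=\sum_{|\mathbf m|\le d}a^\mu_{\mathbf m}\prod_j u_{j,m_j}(x_j),
\qquad a^\mu_{\mathbf m}\in\R^2.
\end{equation}
Let $d_\mu(f)$ be the largest $|\mathbf m|=\sum_jm_j$ with
$a^\mu_{\mathbf m}\ne0$, and set
\[
[[f]]_{\mu,\infty}
=\sup_{|\mathbf p|=|\mathbf q|=d_\mu(f)}
|\det(a^\mu_{\mathbf p},a^\mu_{\mathbf q})|,
\qquad
[[f]]_{\mu,2}^2
=\frac12\sum_{|\mathbf p|=|\mathbf q|=d_\mu(f)}
|\det(a^\mu_{\mathbf p},a^\mu_{\mathbf q})|^2.
\]
Both quantities are zero for constant $f$. We always have
$[[f]]_{\mu,\infty}\le[[f]]_{\mu,2}$. By the Cauchy--Binet formula,
$[[f]]_{\mu,2}^2$ is the covariance determinant of the top chaos component
of~$f$.

\begin{theorem}\label{th-main}
For every $d\in\mathbb N$ there is $C(d)>0$ with the following property. If
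$\mu=\bigotimes_{j=1}^\infty\mu_j$ with $\mu_j\in\mathcal M_d(M,R)$, and
$f=(f_1,f_2)$ with $f_1,f_2\in\mathcal P_d(\mu)$, then
\[
[[f]]_{\mu,2}^{\frac1{2d-1}}\mu(f\in A)
\le C(d)\bigl((1+M)(1+R)\bigr)^{\frac{2d}{2d-1}}
\bigl(\lambda_2(A)\bigr)^{\frac1{2d-1}}
\]
for all Borel sets $A\subset\R^2$.
\end{theorem}

To see the size of the gain, let $f_1$ and $f_2$ be the $L^2$-normalized
elementary symmetric polynomials of degree $d$ in two disjoint blocks of $n$ of
the variables $u_{j,1}(x_j)$. Then $[[f]]_{\mu,2}=1$, whereas
$[[f]]_{\mu,\infty}=\binom nd^{-1}$.

The exponent in Theorem~\ref{th-main} cannot be increased, see
Example~\ref{ex-sharp}. The parameter is also optimal, since in a fixed chaos
the estimate can be reversed for every $\mu$ and every $f$.

\begin{corollary}\label{cor-two-sided}
Let $d\ge2$, let $\mu$ be as in Theorem~\ref{th-main}, and let
$f_1,f_2\in\mathcal H_d(\mu)$ be linearly independent. Then $f=(f_1,f_2)$ has a
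density $\varrho_f$, and
\[
0<C_1(d)\le
\bigl(\det\Cov_\mu(f)\bigr)^{\frac1{4d-2}}
\|\varrho_f\|_{L^{\frac{2d-1}{2d-2},\infty}(\R^2)}
\le C_2(M,R,d).
\]
\end{corollary}

Our second result allows any number of components and involves no moments. Let
$\Pi_n(M)$ be the class of product probability measures on $\R^n$ whose factors
have densities bounded by $M$. We write $\mathcal P_d(\R^n;\R^k)$ for the
polynomial mappings $\R^n\to\R^k$ of degree at most $d$, and
$\mathcal P_d(\R^n)$ when $k=1$. For a polynomial $g$, let $[g]_2$ be the
Euclidean norm of the monomial coefficients of its leading homogeneous part.
Thus $[g]_2=|g|$ for constant $g$. Let $\mathbf N_n^k$ be the family of
$k$-element subsets of $\{1,\ldots,n\}$. For $f\in\mathcal P_d(\R^n;\R^k)$ and
$\br\in\mathbf N_n^k$, let $J_f^\br$ be the matrix formed by the columns of the
Jacobian matrix $J_f$ with indices in $\br$, and put
\[
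\mathcal J(f)=\Bigl(\sum_{\br\in\mathbf N_n^k}[\det J_f^\br]_2^2\Bigr)^{1/2}.
\]

\begin{theorem}\label{th-general}
For all $k,d\in\mathbb N$ there is $C(k,d)>0$ with the following property. Let
$n\ge k$, $M\ge1$, $\mu\in\Pi_n(M)$, and $f\in\mathcal P_d(\R^n;\R^k)$. Suppose
that all the polynomials $\det J_f^\br$ have degree at most $D$, where
$D\in\{0,\ldots,k(d-1)\}$. Then
\begin{equation}\label{eq-general}
\mathcal J(f)^{\frac1{D+1}}\mu(f\in A)
\le C(k,d)\bigl(M^{k+D}\lambda_k(A)\bigr)^{\frac1{D+1}}
\end{equation}
for all Borel sets $A\subset\R^k$.
\end{theorem}

One may always take $D=k(d-1)$, and the resulting exponent is sharp by the
example $(x_1^d,x_1^{d-1}x_2,\ldots,x_1^{d-1}x_k)$ from \cite{KZ}. With this
choice, Theorem~\ref{th-general} strengthens \cite[Theorem~1.4]{Kos26a}, where
$\mathcal J(f)$ is replaced by a single leading coefficient of a single
determinant $\det J_f^\br$. For $d=1$ it gives the bound of \cite{RV15}. Unlike
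those two papers, we do not seek a good dependence of the constant on $k$ and
$d$. The case $k=1$ yields the following inequality of Carbery--Wright type.

\begin{corollary}\label{cor-scalar}
Let $M\ge1$ and $\mu\in\Pi_n(M)$. For every nonconstant
$g\in\mathcal P_d(\R^n)$ and every Borel set $A\subset\R$,
\[
[g]_2^{1/d}\mu(g\in A)\le C(d)M\bigl(\lambda_1(A)\bigr)^{1/d}.
\]
\end{corollary}

\subsection{Main ingredients of the proofs}

Following \cite{CRW03,KZ,Kos26a}, we split the event $\{f\in A\}$ according to
the size of the Jacobian. For $\mu\in\Pi_n(1)$ and one fixed $\br$, a change of
variables and B\'ezout's theorem give
\[
\int_{\{f\in A\}}|\det J_f^\br|\,d\mu\le d^k\lambda_k(A).
\]
This bound uses only $k$ coordinates, which is why it leads to a maximum over
$\br$. Our key estimate says that, after weights close to $1$ on average are
inserted, these integrals are square summable in $\br$, uniformly in the
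dimension.

\begin{theorem}\label{th-crofton}
Let $\eta\in(0,1)$, and let $\mu=\mu_1\otimes\cdots\otimes\mu_n\in\Pi_n(1)$ have
compact support. There exist Borel functions $w_j\colon\R\to[0,1]$ with
$\int w_j\,d\mu_j=1-\eta$ such that
\[
\biggl(\sum_{\br\in\mathbf N_n^k,\ \br\supset I}
\Bigl(\int_{\{f\in A\}}|\det J_f^\br|\prod_{j\in\br\setminus I}w_j(x_j)\,d\mu
\Bigr)^2\biggr)^{1/2}
\le\Bigl(\frac{9d}{\eta}\Bigr)^k\lambda_k(A)
\]
for all $d\in\mathbb N$, $k\le n$, $f\in\mathcal P_d(\R^n;\R^k)$, all
$I\subset\{1,\ldots,n\}$ with $|I|\le k$, and all Borel sets $A\subset\R^k$.
\end{theorem}

To prove it, we move all the coordinates simultaneously in a way that preserves
their joint law, and count how often a level set of $f$ is met. This is the
principle of Crofton's formula. Kane \cite{Kane11} used it, with the rotation
$X\cos t+Y\sin t$, to bound the Gaussian surface area of algebraic
hypersurfaces. A merely bounded density may live on a Cantor set and offers no
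obvious substitute for this rotation. We find a substitute for the equilibrium
measures of polynomial preimages $T^{-1}([-1,1])$, for which the degree of $T$
cancels in the B\'ezout count. We then show by duality that every compactly
supported bounded density contains a fixed portion of a limit of mixtures of
such measures. The passage from an interval to general sets through polynomial
preimages is a known method in approximation theory, see Totik \cite{Tot01}.
Our decomposition was suggested by the Buyarov--Rakhmanov formula \cite{BR99},
although its proof uses no potential theory.

Theorem~\ref{th-general} is deduced from Theorem~\ref{th-crofton} by induction
on the degree and an absorption argument that removes the weights. For
Theorem~\ref{th-main} we need, in addition, Kosov's algebraic lower bound for
$\mathcal J(f)$ when $k=2$, see \cite[Theorem~1.4]{Kos26b} and
Lemma~\ref{lem-algebraic} below.

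On the discrete cube, optimal bounds of a related kind were recently obtained
for the average sensitivity of polynomial threshold functions \cite{OAI} and
for the polynomial Littlewood--Offord problem \cite{Gre26}. We do not use them.

\subsection{Notation}

We write $\lambda_k$ for Lebesgue measure on $\R^k$, $\mathbf 1$ for
indicators, $\delta_x$ for the unit mass at $x$, and
$\mathbb T=\R/2\pi\mathbb Z$. The weak Lorentz quasi-norm is
$\|\varrho\|_{L^{p,\infty}}=\sup_{s>0}s\,\lambda_k(|\varrho|\ge s)^{1/p}$.
Constants depend only on the parameters displayed, and their values may differ
between occurrences.

\subsection{Structure of the paper}

Section~\ref{sect-crofton} contains the proof of Theorem~\ref{th-crofton}.
Theorem~\ref{th-general} and Corollary~\ref{cor-scalar} are derived from it in
Section~\ref{sect-lorentz}. Section~\ref{sect-main} treats
Theorem~\ref{th-main} and its optimality.

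\section{Crofton-type estimate}
\label{sect-crofton}

We use two classical facts. By B\'ezout's theorem (see
\cite[Section~11.5]{BCR}), a system of $q$ polynomial equations of degrees at
most $d_1,\ldots,d_q$ in $q$ real unknowns has at most $d_1\cdots d_q$
nondegenerate solutions, that is, solutions at which its Jacobian matrix is
invertible. By the area formula, a smooth mapping $F\colon\Omega\to\R^k$ on an
open set $\Omega\subset\R^{k-\ell}\times\mathbb T^\ell$ satisfies
\begin{equation}\label{eq-area}
\int_\Omega\psi(F)|\det J_F|\,dz
=\int_{\R^k}\psi(y)\,\#\{z\in\Omega\colon F(z)=y,\ \det J_F(z)\ne0\}\,dy
\end{equation}
for every Borel function $\psi\ge0$.

\subsection{The estimate for Chebyshev measures}

Call a real polynomial $T$ of degree $N\ge1$ in one variable \emph{admissible}
if, for every $s\in(-1,1)$, the equation $T=s$ has $N$ distinct real roots
$h_1(s)<\ldots<h_N(s)$. These roots are simple. Hence $T'$ does not vanish on
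\[
E_T=\{x\in\R\colon|T(x)|<1\},
\]
and the functions $h_b$ are smooth. Let $\nu_T$ be the law of $h_b(\cos\theta)$,
where $(b,\theta)$ is uniformly distributed on $\{1,\ldots,N\}\times\mathbb T$.
This measure is concentrated on $E_T$, where it has the positive density
\[
p_T(x)=\frac{|T'(x)|}{\pi N\sqrt{1-T(x)^2}}.
\]
Let $Q_m(\cos\theta)=\cos m\theta$ be the classical Chebyshev polynomial. Then
$Q_m\circ T$ is admissible of degree $mN$, and $E_{Q_m\circ T}$ differs from
$E_T$ by a finite set. The identity $(1-s^2)Q_m'(s)^2=m^2(1-Q_m(s)^2)$ gives
\begin{equation}\label{eq-compose}
\nu_{Q_m\circ T}=\nu_T.
\end{equation}

A pair of measures $(\nu,\sigma)$ on $\R$ will be called \emph{basic} if either
$(\nu,\sigma)=(\delta_x,0)$ for some $x\in\R$, or $\nu=\nu_T$ and
$0\le\sigma\le\lambda_1|_{E_T}$ for some admissible $T$.

\begin{lemma}\label{lem-basic}
Let $f\in\mathcal P_d(\R^n;\R^k)$, let $I\subset\{1,\ldots,n\}$ with $|I|\le k$,
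and let $(\nu_j,\sigma_j)$, $j\notin I$, be basic pairs. For a Borel function
$\psi\ge0$ on $\R^k$ and $\br\in\mathbf N_n^k$ with $\br\supset I$, put
\[
S_\br=\int_{\R^n}\psi(f)\,|\det J_f^\br|
\prod_{j\in I}dx_j\prod_{j\in\br\setminus I}\sigma_j(dx_j)
\prod_{j\notin\br}\nu_j(dx_j).
\]
If $c_\br\ge0$ and $\sum c_\br^2\le1$, then
\begin{equation}\label{eq-basic}
\sum_{\br\supset I}c_\br S_\br\le(9d)^k\|\psi\|_{L^1(\R^k)}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\ell=k-|I|$. If $\ell=0$, the only term is $\br=I$. It suffices to fix the
other variables and apply \eqref{eq-area} and B\'ezout's theorem in the
variables $x_I=(x_j)_{j\in I}$. Assume that $\ell\ge1$.

If $(\nu_j,\sigma_j)=(\delta_x,0)$, then the terms with $j\in\br$ vanish, and in
the other terms we may substitute $x_j=x$ into $f$. Removing such variables, we
may assume that $\nu_j=\nu_{T_j}$ for all $j\in L:=\{1,\ldots,n\}\setminus I$.
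If fewer than $k$ variables remain, there is nothing to prove. By
\eqref{eq-compose}, we may also assume that all $T_j$ have the same degree $N$.
Denote their inverse branches by $h_{j,b}$, and write $p_j=p_{T_j}$ and $m=|L|$.

\smallskip
\noindent\emph{Step 1: counting.}
Fix a map $\kappa\colon L\to\{1,\ldots,\ell\}$. For $\varphi\in\mathbb T^L$ and
$t\in\mathbb T^\ell$, put
\[
\theta_j=\varphi_j+Nt_{\kappa(j)},\qquad j\in L.
\]
Let $\Omega_\varphi$ be the set of $(x_I,t)\in\R^I\times\mathbb T^\ell$ such that
$\sin\theta_j\ne0$ for all $j\in L$. It is open and has full measure. For
$\mathbf b\in\{1,\ldots,N\}^L$, define
$\Gamma_{\mathbf b,\varphi}\colon\Omega_\varphi\to\R^n$ by keeping the
coordinates $x_I$ and setting
\[
x_j=h_{j,b_j}(\cos\theta_j),\qquad j\in L.
\]
Let $F_{\mathbf b,\varphi}=f\circ\Gamma_{\mathbf b,\varphi}$.

For fixed $\varphi$ and $y\in\R^k$, consider the following system in the
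unknowns $x\in\R^n$ and $u,v\in\R^\ell$:
\begin{equation}\label{eq-system}
\begin{aligned}
f(x)&=y,\\
T_j(x_j)&=\operatorname{Re}\bigl(e^{i\varphi_j}(u_{\kappa(j)}+iv_{\kappa(j)})^N\bigr),
&& j\in L,\\
u_a^2+v_a^2&=1, && 1\le a\le\ell.
\end{aligned}
\end{equation}
It has $k+m+\ell=n+2\ell$ equations, and therefore at most $d^kN^m2^\ell$
nondegenerate solutions.

Suppose that $F_{\mathbf b,\varphi}(x_I,t)=y$ and
$\det J_{F_{\mathbf b,\varphi}}(x_I,t)\ne0$. Then
\[
\Phi(x_I,t):=\bigl(\Gamma_{\mathbf b,\varphi}(x_I,t),(\cos t_a)_a,(\sin t_a)_a\bigr)
\]
solves \eqref{eq-system}, and different triples $(\mathbf b,x_I,t)$ give
different solutions. These solutions are nondegenerate. Indeed, since
$T_j'(x_j)\ne0$, the differentials of the last $m+\ell$ equations are linearly
independent. Their common kernel has dimension $k$, so it is the range of the
differential of the immersion $\Phi$. The differential of $f$ is injective on
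this range, because $\det J_{F_{\mathbf b,\varphi}}\ne0$. Thus \eqref{eq-area}
gives
\begin{equation}\label{eq-count}
\frac1{N^m}\sum_{\mathbf b}\int_{\Omega_\varphi}
\psi(F_{\mathbf b,\varphi})\,|\det J_{F_{\mathbf b,\varphi}}|\,dx_I\,dt
\le2^\ell d^k\|\psi\|_{L^1(\R^k)}.
\end{equation}

\smallskip
\noindent\emph{Step 2: averaging.}
Choose $(\mathbf b,\varphi)$ uniformly at random. For each fixed $t$, the pairs
$(b_j,\theta_j)$ are independent and uniform. Hence the coordinates $x_j$,
$j\in L$, are independent with laws $\nu_j$. Differentiating
$T_j(x_j)=\cos\theta_j$, we find
\[
\frac{\partial x_j}{\partial t_{\kappa(j)}}
=-\frac{N\sin\theta_j}{T_j'(x_j)}=\frac{\varepsilon_j}{\pi p_j(x_j)},
\qquad\varepsilon_j\in\{-1,1\}.
\]
Replacing one $\theta_j$ by $-\theta_j$ preserves $x$ and reverses only the sign
$\varepsilon_j$. So the $\varepsilon_j$ are independent symmetric signs,
independent of $x$.

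Let $\mathcal R_\kappa$ be the family of those $\br\supset I$ for which $\kappa$
maps $\br\setminus I$ bijectively onto $\{1,\ldots,\ell\}$. By the chain rule
and the multilinearity of the determinant,
\[
\det J_{F_{\mathbf b,\varphi}}
=\pi^{-\ell}\sum_{\br\in\mathcal R_\kappa}\pm\det J_f^\br(x)
\prod_{j\in\br\setminus I}\frac{\varepsilon_j}{p_j(x_j)},
\]
where the signs $\pm$ depend only on $\br$, $I$, and $\kappa$. A polynomial $Z$
of degree at most $\ell$ in independent symmetric signs satisfies Bonami's
inequality $\E Z^4\le9^\ell(\E Z^2)^2$, see \cite[Section~9.1]{OD}. By H\"older's
inequality, $\E|Z|\ge3^{-\ell}(\E Z^2)^{1/2}$. The products
$\prod_{j\in\br\setminus I}\varepsilon_j$ are orthonormal, so this bound and the
Cauchy--Schwarz inequality give
\[
\E_\varepsilon|\det J_{F_{\mathbf b,\varphi}}|
\ge(3\pi)^{-\ell}\sum_{\br\in\mathcal R_\kappa}c_\br|\det J_f^\br(x)|
\prod_{j\in\br\setminus I}\frac1{p_j(x_j)}.
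\]
We average \eqref{eq-count} over $\varphi$ and use Fubini's theorem. The
integration in $t$ contributes the factor $(2\pi)^\ell$, and
$p_j^{-1}\nu_j=\lambda_1|_{E_{T_j}}\ge\sigma_j$. We arrive at
\[
\sum_{\br\in\mathcal R_\kappa}c_\br S_\br\le3^\ell d^k\|\psi\|_{L^1(\R^k)}.
\]
For a uniformly random map $\kappa$, each $\br\supset I$ belongs to
$\mathcal R_\kappa$ with probability $\ell!/\ell^\ell\ge3^{-\ell}$. Averaging
over $\kappa$ proves \eqref{eq-basic}.
\end{proof}

\subsection{Decomposition of a bounded density}

Fix a nondegenerate compact interval $K\subset\R$. Let $\mathcal K$ be the
weak-$*$ closed convex hull in $C(K)^*\times C(K)^*$ of the basic pairs supported
in $K$. This set is bounded, hence weak-$*$ compact. If
$(\nu,\sigma)\in\mathcal K$, then $\nu$ is a probability measure and
$\sigma\ge0$. Since $\mathcal K$ contains all pairs $(\delta_x,0)$ with $x\in K$,
it contains $(\nu,0)$ for every probability measure $\nu$ on $K$.

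\begin{lemma}\label{lem-cheb}
Let $V\subset K$ be a union of $q\ge1$ disjoint nondegenerate compact
intervals. For every $N\in\mathbb N$ there is an admissible polynomial $T$ of
degree $N$ such that $E_T\subset K$, the set $V\setminus E_T$ is finite, and
$\nu_T(K\setminus V)\le q/N$.
\end{lemma}

\begin{proof}
Take the monic polynomial of degree $N$ with the least uniform norm on $V$, and
divide it by this norm. The resulting polynomial $T$ satisfies $|T|\le1$ on
$V$, so $V\setminus E_T$ is finite. By Chebyshev's alternation theorem (see
\cite[Chapter~3]{DL}), there are points $z_0<\ldots<z_N$ in $V$ at which $T$
takes the values $1$ and $-1$ alternately. For $s\in(-1,1)$, each of the $N$
intervals $(z_{b-1},z_b)\subset K$ therefore contains a root of $T-s$, and
there are no other roots. Thus $T$ is admissible, $E_T\subset K$, and each of
these intervals has $\nu_T$-measure $1/N$. Each of the $q-1$ gaps of $V$ meets
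at most one of the intervals, and the remaining intervals lie in $V$.
\end{proof}

\begin{lemma}\label{lem-decomp}
Let $\mu$ be a probability measure on $K$ with density at most $1$, and let
$\eta\in(0,1)$. There is a Borel function $w\colon K\to[0,1]$ such that
$\int w\,d\mu=1-\eta$ and $(\mu,\eta w\mu)\in\mathcal K$.
\end{lemma}

\begin{proof}
The set
\[
\mathcal K_0=\{(\nu,\sigma)\in\mathcal K\colon\sigma\le\mu,\ \sigma(K)=1-\eta\}
\]
is convex and weak-$*$ compact. We claim that it is nonempty and that
\begin{equation}\label{eq-dual}
\inf_{(\nu,\sigma)\in\mathcal K_0}\eta\int g\,d\nu\le\int g\,d\mu
\qquad\text{for every nonnegative }g\in C(K).
\end{equation}
Let $s>\eta^{-1}\int g\,d\mu$. By Markov's inequality, $\mu(g<s)>1-\eta$. The set
$\{g<s\}$ is open in $K$, so it contains a finite union $V$ of disjoint
nondegenerate compact intervals with $\mu(V)\ge1-\eta$. Let $q$ be the number of
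these intervals, take $T$ from Lemma~\ref{lem-cheb}, and put
\[
\sigma=\frac{1-\eta}{\mu(V)}\,\mu|_V.
\]
Then $\sigma\le\mu|_V\le\lambda_1|_{E_T}$, so $(\nu_T,\sigma)\in\mathcal K_0$.
Moreover, $\int g\,d\nu_T\le s+\|g\|_\infty q/N$. Letting first $N\to\infty$ and
then $s\downarrow\eta^{-1}\int g\,d\mu$, we obtain \eqref{eq-dual}.

Now consider
\[
\mathcal C=\{\eta\nu+\zeta\colon(\nu,\sigma)\in\mathcal K_0,\
\zeta\in C(K)^*,\ \zeta\ge0\}.
\]
This set is convex. It is weak-$*$ closed, being the sum of a compact set and a
closed set. If $\mu\notin\mathcal C$, the Hahn--Banach theorem provides
$g\in C(K)$ with
\[
\int g\,d\mu<\inf_{\gamma\in\mathcal C}\int g\,d\gamma.
\]
Since $\zeta\ge0$ is arbitrary, $g$ must be nonnegative. Taking $\zeta=0$, we
contradict \eqref{eq-dual}.

Hence $\mu=\eta\nu+(1-\eta)\nu'$ for some $(\nu,\sigma)\in\mathcal K_0$ and some
probability measure $\nu'$ on $K$. By convexity,
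\[
(\mu,\eta\sigma)=\eta(\nu,\sigma)+(1-\eta)(\nu',0)\in\mathcal K,
\]
and it remains to take $w=d\sigma/d\mu$.
\end{proof}

\subsection{Proof of Theorem~\ref{th-crofton}}

Choose $K$ containing the supports of all $\mu_j$. Let $w_j$ be given by
Lemma~\ref{lem-decomp} for $\mu_j$, extended by zero outside $K$. Fix $f$, $I$,
numbers $c_\br\ge0$ with $\sum c_\br^2\le1$, and a continuous compactly
supported function $\psi\ge0$ on $\R^k$.

In the definition of $S_\br$, replace $dx_j$ by $\mu_j(dx_j)$ for $j\in I$. This
does not increase $S_\br$, so \eqref{eq-basic} still holds. For pairs supported
in $K$, all the integrals are now integrals of continuous functions over $K^n$.
For each $j\notin I$, every term contains exactly one of the measures $\nu_j$
and $\sigma_j$. Therefore, when the other pairs are fixed, the left-hand side of
\eqref{eq-basic} is a weak-$*$ continuous linear function of $(\nu_j,\sigma_j)$.
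Treating one coordinate at a time, we extend \eqref{eq-basic} to arbitrary
pairs $(\nu_j,\sigma_j)\in\mathcal K$. The choice
$(\nu_j,\sigma_j)=(\mu_j,\eta w_j\mu_j)$ gives
\[
\sum_{\br\supset I}c_\br\int\psi(f)\,|\det J_f^\br|
\prod_{j\in\br\setminus I}w_j(x_j)\,d\mu
\le\Bigl(\frac{9d}\eta\Bigr)^k\int_{\R^k}\psi\,d\lambda_k.
\]
Both sides are integrals of $\psi$ against Radon measures on $\R^k$. Hence the
inequality holds for $\psi=\mathbf 1_A$ as well. Taking the supremum over
$(c_\br)$ finishes the proof.
\qed

\section{Lorentz-type estimates in finite dimensions}
\label{sect-lorentz}

\subsection{Reduction to a scalar small-ball bound}

For $D\in\mathbb N$, let $(\mathrm S_D)$ denote the following assertion: there
is a constant $B(D)$ such that
\[
\mu\bigl(|g|\le\varepsilon[g]_2\bigr)\le B(D)\varepsilon^{1/D}
\]
for all $n\in\mathbb N$, $\mu\in\Pi_n(1)$, $\varepsilon>0$, and all nonzero
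$g\in\mathcal P_D(\R^n)$.

\begin{lemma}\label{lem-step}
Suppose that $D=0$, or that $D\ge1$ and $(\mathrm S_D)$ holds. Then, for this
$D$ and all $k,d\in\mathbb N$ with $D\le k(d-1)$, the conclusion of
Theorem~\ref{th-general} holds with a constant $C(k,d,D)$.
\end{lemma}

\begin{proof}
Fix $n\ge k$ and put $\beta=1/(D+1)$. Let $\Lambda\in[0,\infty]$ be the supremum
of
\[
\mu(f\in A)\bigl(\mathcal J(f)/\lambda_k(A)\bigr)^\beta
\]
over all compactly supported $\mu\in\Pi_n(1)$, all Borel sets $A$ with
$0<\lambda_k(A)<\infty$, and all $f\in\mathcal P_d(\R^n;\R^k)$ whose determinants
$\det J_f^\br$ have degree at most $D$.

If $X$ has law $\mu\in\Pi_n(M)$ with $M\ge1$, then the law of $MX$ belongs to
$\Pi_n(1)$. The mapping $\tilde f(y)=f(y/M)$ satisfies
$\mathcal J(\tilde f)\ge M^{-k-D}\mathcal J(f)$. Therefore
\begin{equation}\label{eq-scaling}
\mathcal J(f)^\beta\mu(f\in A)
\le\Lambda M^{(k+D)\beta}\lambda_k(A)^\beta
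\le\Lambda M^k\lambda_k(A)^\beta
\end{equation}
for compactly supported $\mu\in\Pi_n(M)$ and $f,A$ as above. It suffices to
bound $\Lambda$ independently of $n$. Indeed, the first inequality in
\eqref{eq-scaling} then extends to null sets $A$ by enlarging them. It extends
to all $\mu\in\Pi_n(M)$ by conditioning each coordinate on $[-s,s]$ and letting
$s\to\infty$.

Take $\mu$, $f$, and $A$ as in the definition of $\Lambda$, with
$\mathcal J(f)>0$. Multiplying $f$ and $A$ by the same number, we may assume that
$\mathcal J(f)=1$. Write
\[
g_\br=\det J_f^\br,\qquad c_\br=[g_\br]_2,\qquad
\alpha_j=\sum_{\br\ni j}c_\br^2.
\]
Then $\sum_\br c_\br^2=1$ and $\sum_j\alpha_j=k$. Let $w_j$ be the weights from
Theorem~\ref{th-crofton} for $\eta=1/(4k)$.

Let $H\subset\{1,\ldots,n\}$ be a set to be chosen later. Consider independent
pairs $(X_j,\xi_j)$, where $X_j$ has law $\mu_j$, $\xi_j\in\{0,1\}$, and
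\[
\xi_j=1\quad\text{for }j\in H,\qquad
\PP(\xi_j=1\mid X_j)=w_j(X_j)\quad\text{for }j\notin H.
\]
In particular, $\PP(\xi_j=0)=\eta$ for $j\notin H$. Put
\[
\xi_\br=\prod_{j\in\br}\xi_j,\qquad
W=\sum_\br c_\br\xi_\br|g_\br(X)|,\qquad
G=\Bigl\{\sum_\br c_\br^2\xi_\br\ge\frac12\Bigr\}.
\]

\smallskip
\noindent\emph{Step 1: the estimate on $G$.}
We have $\E(\xi_\br\mid X)=\prod_{j\in\br\setminus H}w_j(X_j)$. Group the sets
$\br$ according to $I=\br\cap H$. There are at most $(|H|+1)^k$ groups. Applying
the Cauchy--Schwarz inequality and Theorem~\ref{th-crofton} to each of them, we
get
\[
\E\bigl[\mathbf 1_A(f(X))\,W\bigr]\le(|H|+1)^k(36kd)^k\lambda_k(A).
\]
Consequently, for every $\varepsilon>0$,
\begin{equation}\label{eq-split}
\PP(f(X)\in A,\ G)\le\PP(W\le\varepsilon,\ G)
+\varepsilon^{-1}(|H|+1)^k(36kd)^k\lambda_k(A).
\end{equation}
If $D=0$, then $|g_\br|=c_\br$, so $W\ge1/2$ on $G$. In this case we take
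$\varepsilon=1/4$.

Let $D\ge1$. When $W\le\varepsilon$, we have
$\sum_\br c_\br^2\xi_\br\mathbf 1_{\{|g_\br(X)|>4\varepsilon c_\br\}}\le1/4$. If
$G$ occurs as well, it follows that
\[
\sum_\br c_\br^2\mathbf 1_{\{|g_\br(X)|\le4\varepsilon c_\br\}}\ge\frac14.
\]
Markov's inequality and $(\mathrm S_D)$, applied to each nonzero $g_\br$, give
\[
\PP(W\le\varepsilon,\ G)\le4B(D)(4\varepsilon)^{1/D}.
\]
In this case we take $\varepsilon=\lambda_k(A)^{D\beta}$. In both cases,
\eqref{eq-split} yields
\begin{equation}\label{eq-good}
\PP(f(X)\in A,\ G)\le C_1(k,d,D)(|H|+1)^k\lambda_k(A)^\beta.
\end{equation}
For $H=\{1,\ldots,n\}$ the event $G$ is certain. Thus \eqref{eq-good} already
shows that $\Lambda<\infty$.

\smallskip
\noindent\emph{Step 2: absorbing the complement of $G$.}
Now choose
\[
\tau=\tfrac18(4k)^{-k},\qquad H=\{j\colon\alpha_j>\tau\},
\]
so that $|H|\le k/\tau$. Since $1-\xi_\br\le\sum_{j\in\br}(1-\xi_j)$, we have
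\[
1-\sum_\br c_\br^2\xi_\br\le Y:=\sum_{j\notin H}\alpha_j(1-\xi_j).
\]
Here $\E Y\le k\eta=1/4$ and
$\operatorname{Var}Y\le\eta\sum_{j\notin H}\alpha_j^2\le\tau/4$. By Chebyshev's
inequality,
\[
\PP(G^c)\le\PP(Y>1/2)\le4\tau.
\]

The event $G$ is determined by $\xi=(\xi_1,\ldots,\xi_n)$. Given $\xi$, the
variables $X_j$ remain independent, and the law of $X_j$ is one of
\[
\mu_j,\qquad\frac{w_j}{1-\eta}\,\mu_j,\qquad\frac{1-w_j}{\eta}\,\mu_j.
\]
So the conditional law of $X$ is a compactly supported measure in $\Pi_n(4k)$.
The quantity $\mathcal J(f)$ does not depend on the measure, and
\eqref{eq-scaling} gives
\[
\PP(f(X)\in A,\ G^c)\le4\tau(4k)^k\Lambda\,\lambda_k(A)^\beta
=\tfrac12\Lambda\,\lambda_k(A)^\beta.
\]
Adding \eqref{eq-good} and taking the supremum over $\mu$, $f$, and $A$, we
obtain
\[
\Lambda\le C_1(k,d,D)(1+k/\tau)^k+\tfrac12\Lambda.
\]
Since $\Lambda$ is finite, $\Lambda\le2C_1(k,d,D)(1+k/\tau)^k$. This bound does
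not involve $n$.
\end{proof}

\subsection{Proofs of Corollary~\ref{cor-scalar} and Theorem~\ref{th-general}}

Let $g=\sum a_{\mathbf m}x^{\mathbf m}$ have degree $m\ge1$. A partial derivative
of the leading part of $g$ is either zero or the leading part of the same
derivative of $g$. Hence
\begin{equation}\label{eq-grad}
\mathcal J(g)^2=\sum_j[\partial_{x_j}g]_2^2
\ge\sum_{|\mathbf m|=m}a_{\mathbf m}^2\sum_jm_j^2\ge[g]_2^2.
\end{equation}

We prove Corollary~\ref{cor-scalar} and $(\mathrm S_d)$ together by induction
on $d$. Suppose that $d=1$, or that $d\ge2$ and $(\mathrm S_{d-1})$ holds.
Lemma~\ref{lem-step} with $k=1$ and $D=d-1$, combined with \eqref{eq-grad},
gives Corollary~\ref{cor-scalar} in degree $d$. Taking $M=1$ and
$A=[-\varepsilon[g]_2,\varepsilon[g]_2]$, we obtain $(\mathrm S_d)$ for
nonconstant $g$. For a nonzero constant $g$, the probability in $(\mathrm S_d)$
vanishes when $\varepsilon<1$ and is at most $\varepsilon^{1/d}$ otherwise. This
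completes the induction.

Thus $(\mathrm S_D)$ holds for every $D\in\mathbb N$. Lemma~\ref{lem-step} now
gives Theorem~\ref{th-general}, with $C(k,d)=\max_{0\le D\le k(d-1)}C(k,d,D)$.
\qed

\section{Two-dimensional polynomial random vectors}
\label{sect-main}

\subsection{The algebraic estimate}

For $f=\sum a_{\mathbf m}x^{\mathbf m}\in\mathcal P_d(\R^n;\R^2)$ of degree
$m\ge1$, put
\[
[[f]]_2^2=\frac12\sum_{|\mathbf p|=|\mathbf q|=m}
|\det(a_{\mathbf p},a_{\mathbf q})|^2.
\]
The next lemma is due to Kosov \cite[Theorem~1.4]{Kos26b}, who proved it with
$C(d)=2^{39d/2}$. For completeness we include a short version of his argument,
restriction to a random complex plane, which does not track the constant.

\begin{lemma}[Kosov]\label{lem-algebraic}
If $n\ge2$ and $f\in\mathcal P_d(\R^n;\R^2)$ is nonconstant, then
$[[f]]_2\le C(d)\mathcal J(f)$.
\end{lemma}

\begin{proof}
Let $m$ be the degree of $f$, let $u=(u_1,u_2)$ be its homogeneous part of
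degree $m$, and put
$\omega_{ij}=\partial_iu_1\partial_ju_2-\partial_ju_1\partial_iu_2$. A nonzero
$\omega_{ij}$ is, up to sign, the leading part of $\det J_f^{\{i,j\}}$. Hence
$\sum_{i,j}[\omega_{ij}]_2^2\le2\mathcal J(f)^2$.

Every pair $v=(v_1,v_2)$ of homogeneous polynomials of degree $m$ on
$\mathbb C^2$ satisfies
\begin{equation}\label{eq-binary}
\bigl|\det\bigl(v(1,0),v(0,1)\bigr)\bigr|^2\le C(m)\int_{S^3}|\det J_v|^2,
\end{equation}
where the unit sphere $S^3\subset\mathbb C^2$ carries its uniform probability
measure. Indeed, both sides are multiplied by $|\det P|^2$ when $v$ is replaced
by $Pv$ for a $2\times2$ matrix $P$. So it suffices to consider the compact set
of pairs with orthonormal coefficient vectors. On this set the integral is
positive, because by Euler's identity $\det J_v(s,1)$ is $\pm m$ times the
Wronskian of the linearly independent polynomials $v_1(s,1)$ and $v_2(s,1)$.

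Let $Z,Z'$ be independent standard complex Gaussian vectors in $\mathbb C^n$.
The monomials $Z^{\mathbf m}$ are orthogonal, and
$\E|Z^{\mathbf m}|^2=\prod_jm_j!$ lies between $1$ and $|\mathbf m|!$. Apply
\eqref{eq-binary} to $v(s,t)=u(sZ+tZ')$ and take expectations. The left-hand
side becomes at least $2[[f]]_2^2$. For $(s,t)\in S^3$, put $Y=sZ+tZ'$ and
$Y'=-\bar tZ+\bar sZ'$. The pair $(Y,Y')$ has the same law as $(Z,Z')$, and by
antisymmetry
\[
\det J_v(s,t)=\sum_{i,j}\omega_{ij}(Y)Z_iZ_j'=\sum_{i,j}\omega_{ij}(Y)Y_iY_j'.
\]
Therefore
\[
2[[f]]_2^2\le C(m)\sum_j\E\Bigl|\sum_iZ_i\omega_{ij}(Z)\Bigr|^2
\le C(m)(2m-1)!\,(2m-1)\sum_{i,j}[\omega_{ij}]_2^2.
\]
The last step is the Cauchy--Schwarz inequality: for fixed $j$, a monomial of
degree $2m-1$ occurs in at most $2m-1$ of the polynomials $z_i\omega_{ij}(z)$.
Since $m\le d$, the lemma follows.
\end{proof}

Combining Lemma~\ref{lem-algebraic} with Theorem~\ref{th-general} for $k=2$ and
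$D=2d-2$, we obtain a form of the main estimate that needs no moments:
\begin{equation}\label{eq-finite}
[[f]]_2^{\frac1{2d-1}}\mu(f\in A)
\le C(d)\bigl(M^{2d}\lambda_2(A)\bigr)^{\frac1{2d-1}}
\end{equation}
for all $n\ge2$, $M\ge1$, $\mu\in\Pi_n(M)$, all nonconstant
$f\in\mathcal P_d(\R^n;\R^2)$, and all Borel sets $A\subset\R^2$.

\subsection{Proof of Theorem~\ref{th-main}}

The passage to infinitely many variables follows \cite[Section~4]{Kos26a}. We
may assume that $[[f]]_{\mu,2}>0$. Let $f^{(n)}$ be the sum of those terms of
\eqref{eq-expansion} that involve only $x_1,\ldots,x_n$. Then $f^{(n)}\to f$ in
$L^2(\mu)$. For all large $n$ the polynomial mapping $f^{(n)}$ has degree
$d_\mu(f)$, and $[[f^{(n)}]]_{\mu,2}\to[[f]]_{\mu,2}$ by monotone convergence.

Let $\gamma_{j,m}$ be the leading coefficient of $u_{j,m}$. For $m\le d$,
orthogonality and the moment bound give
\[
1=\gamma_{j,m}\int t^mu_{j,m}(t)\,\mu_j(dt)\le|\gamma_{j,m}|R^m.
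\]
If $|\mathbf m|=d_\mu(f)$ and $\mathbf m$ is supported in $\{1,\ldots,n\}$, then
the coefficient of $x^{\mathbf m}$ in $f^{(n)}$ equals
$a^\mu_{\mathbf m}\prod_j\gamma_{j,m_j}$. Comparing the minors one by one, we get
\[
[[f^{(n)}]]_2\ge(1+R)^{-2d}[[f^{(n)}]]_{\mu,2}
\]
for all large $n$. Hence \eqref{eq-finite}, with $1+M$ in place of $M$, gives the
asserted inequality for $f^{(n)}$. For open $A$ we have
$\mu(f\in A)\le\liminf_n\mu(f^{(n)}\in A)$, so the inequality holds for $f$ and
open sets. The outer regularity of $\lambda_2$ extends it to all Borel sets.
\qed

\subsection{Proof of Corollary~\ref{cor-two-sided}}

Put $\beta=1/(2d-1)$, $p=1/(1-\beta)$, and $\Sigma=\Cov_\mu(f)$. Then
$[[f]]_{\mu,2}^2=\det\Sigma>0$, so the density exists by
Theorem~\ref{th-main}. We use the standard inequalities
\[
\|\varrho_f\|_{L^{p,\infty}}
\le\sup_{0<\lambda_2(A)<\infty}\frac{\mu(f\in A)}{\lambda_2(A)^\beta}
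\le\frac1\beta\|\varrho_f\|_{L^{p,\infty}}.
\]
The upper bound now follows from Theorem~\ref{th-main}. For the lower bound,
consider the ellipse $A=\{y\colon\langle\Sigma^{-1}y,y\rangle\le4\}$, whose area
is $4\pi(\det\Sigma)^{1/2}$. Since $f$ is centered,
$\int\langle\Sigma^{-1}f,f\rangle\,d\mu=2$, and Markov's inequality gives
$\mu(f\in A)\ge1/2$. The supremum above is therefore at least
$\frac12(4\pi)^{-\beta}(\det\Sigma)^{-\beta/2}$.
\qed

\subsection{Limits of further improvement}

The following variant of the example from \cite{KZ} shows that the exponent in
Theorem~\ref{th-main} is optimal. It also shows that, on $\mathcal P_d(\mu)$, one
cannot replace $[[f]]_{\mu,2}^2$ by the expected Malliavin determinant
$\int\det(J_fJ_f^*)\,d\mu$.

\begin{example}\label{ex-sharp}
Let $d\ge2$ and $a\ge2$. Put
\[
\mu_1=(1-a^{-2d})\lambda_1|_{[0,1]}+\lambda_1|_{[a,a+a^{-2d}]},
\qquad\mu_j=\lambda_1|_{[0,1]}\quad\text{for }j\ge2.
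\]
All these measures belong to $\mathcal M_d(1,3)$. Let
\[
f(x)=\bigl((x_1-a)^d,\ (x_1-a)^{d-1}x_2\bigr).
\]
Then $[[f]]_{\mu,2}>0$ and $\det J_f^{\{1,2\}}=d(x_1-a)^{2d-2}$. For
$0<s\le a^{-2d}$, the set $A_s=f([a,a+s]\times[0,1])$ satisfies
\[
\mu(f\in A_s)\ge s,\qquad\lambda_2(A_s)=\frac{d}{2d-1}\,s^{2d-1}.
\]
Letting $s\to0$ excludes every exponent larger than $1/(2d-1)$. Moreover,
$\mu(f\in A_s)\ge\lambda_2(A_s)^{1/(2d-1)}$ for every $a$, whereas
$\int\det(J_fJ_f^*)\,d\mu\to\infty$ as $a\to\infty$.
\end{example}

\end{document}
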